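\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{A short proof of the limit theorem behind two-sample tests\\ for relevant differences in eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the self-normalized test of Aue, Dette and Rice for relevant differences between the eigenfunctions of the covariance operators of two functional time series. The test rests on a joint limit theorem for an estimated squared distance and its normalizer. A short, self-contained proof of that theorem is given. One deterministic inequality, valid for every sample and every sample fraction, bounds the linearization error by the squared norm of an ordinary partial sum. One martingale decomposition then controls this error and yields the Brownian limit. The argument covers all normalizing measures and needs only four moments. It also shows that for orthogonal eigenfunctions the limit depends on how the signs of the estimates are chosen.
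\end{abstract}

\section{Introduction}

This paper is concerned with the large-sample theory of a test that compares the principal components of two independent functional time series. Zhang and Shao (2015) used self-normalization in the sense of Shao (2010) to test whether such components are equal. Dette, Kokot and Volgushev (2020) adapted self-normalization to relevant hypotheses, which ask whether a distance exceeds a given threshold. Aue, Dette and Rice (2023), hereafter ADR, carried this approach over to eigenfunctions. Related procedures are due to Dette and Kutta (2021) for change points and to van Delft and Dette (2022, 2024) for spectral density operators. References to ADR below are to their 2019 preprint.

The goal here is a simpler proof of the main result of ADR, their Theorem 2.2. The difficulty is that the normalizer involves eigenfunctions estimated from a fraction $\lambda$ of the data, where $\lambda$ may be arbitrarily small. ADR expand these estimates in the population eigenbasis. They control the remainders by a maximal inequality for standardized partial sums, which uses more than four moments and produces logarithmic factors. They then remove the effect of rounding $m\lambda$, pass through a function-valued approximating process, and apply an invariance principle of Wu (2005). A general alternative is the sequential delta method of Volgushev and Shao (2014). Its inputs would be compact differentiability of the eigenfunction map, a condition near $\lambda=0$, and weak convergence of the operator-valued partial sum process, as in Berkes, Horv\'ath and Rice (2013).

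The proof below avoids these steps by means of two observations. First, eigenfunctions do not change when an operator is multiplied by a positive number. The sum of the first $\fl{m\lambda}$ terms may therefore be divided by $m\lambda$. The resulting perturbation of the covariance operator is \emph{exactly} $G(\lambda)/\lambda$, where $G$ is the usual centered partial sum process. Second, the error in linearizing an eigenfunction is at most a constant times the squared norm of the perturbation, however large the perturbation is. The statistic carries the weight $\lambda^2$, so the error that matters is
\[
\lambda^2\,\|G(\lambda)/\lambda\|^2=\|G(\lambda)\|^2 .
\]
Small values of $\lambda$ thus need no separate treatment, and Doob's inequality suffices. Apart from elementary facts on weak convergence, the only results quoted are the inequalities of Weyl and Doob and the invariance principle for real stationary martingale differences.

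The individual tools are known. Lemma \ref{lem} is a coordinate-free form of the calculation in ADR, which goes back to Hall and Hosseini-Nasab (2006) and Kokoszka and Reimherr (2013). Koltchinskii and Lounici (2016, Lemma 1) obtain the analogous global bound for spectral projectors by contour integration. Dividing a sequential process by its weight also underlies the work of Volgushev and Shao (2014), and the martingale decomposition is that of Gordin (1969). The contribution of this paper is the short route from these tools to the theorem.

Section \ref{sec2} describes the test and derives the limit theorem from two propositions. Section \ref{sec3} concludes, and Section \ref{sec4} proves the propositions.

\section{Comparing two eigenfunctions}\label{sec2}

Kernels in $L^2([0,1]^2)$ are identified with their integral operators, and $f\otimes g$ is the kernel $f(s)g(t)$. The symbols $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ refer to $L^2([0,1])$ or $L^2([0,1]^2)$, as appropriate. The norm of a kernel dominates its operator norm, and $\ip{E}{f\otimes g}=\ip{Ef}{g}$ for symmetric $E$.

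Let $(X_i)_{i\in\mathbb Z}$ and $(Y_i)_{i\in\mathbb Z}$ be centered stationary sequences in $L^2([0,1])$. Their covariance operators $C^X=\E[X_0\otimes X_0]$ and $C^Y=\E[Y_0\otimes Y_0]$ have eigenvalues $\tau_1^X\ge\tau_2^X\ge\cdots$ and $\tau_1^Y\ge\tau_2^Y\ge\cdots$. An index $j$ is fixed throughout and mostly suppressed. Let $v^X$ and $v^Y$ be unit eigenfunctions for $\tau_j^X$ and $\tau_j^Y$, signed so that $\rho=\ip{v^X}{v^Y}\ge0$, and put
\[
D=\|v^X-v^Y\|^2=2-2\rho\in[0,2].
\]
For a threshold $\Delta\in(0,2)$, the hypotheses are $H_0\colon D\le\Delta$ and $H_1\colon D>\Delta$. (For $\Delta\ge2$ the alternative is empty.) Any definition given for $X$ and $m$ applies equally to $Y$ and $n$.

\subsection{The self-normalized test}

The data are $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$, and $N=m+n$. For $\lambda\in[0,1]$, let $\hat v^X(\lambda)$ be a unit eigenfunction for the $j$th largest eigenvalue of
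\begin{equation}\label{sum}
\sum_{i=1}^{\fl{m\lambda}}X_i\otimes X_i ,
\end{equation}
or equivalently of the empirical covariance operator of the first $\fl{m\lambda}$ curves. If this eigenvalue is multiple, as it is for the empty sum, any measurable choice depending on $\lambda$ only through $\fl{m\lambda}$ is allowed. Signs can be fixed for each $\lambda$ by reference to the population or to the samples:
\begin{itemize}
\item[(P)] $\ip{\hat v^X(\lambda)}{v^X}\ge0$ and $\ip{\hat v^Y(\lambda)}{v^Y}\ge0$;
\item[(S)] $\ip{\hat v^X(\lambda)}{\hat v^Y(\lambda)}\ge0$.
\end{itemize}
ADR state rule (S), which is the one available in practice, while their expansions presuppose (P). Both rules are treated here.

Given a probability measure $\nu$ on $(0,1]$, the statistics of ADR are
\[
\hat D(\lambda)=\|\hat v^X(\lambda)-\hat v^Y(\lambda)\|^2,\qquad
\hat D=\hat D(1),\qquad
\hat V=\Big(\int\lambda^4\big(\hat D(\lambda)-\hat D\big)^2\,\nu(d\lambda)\Big)^{1/2}.
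\]
Let $\B$ be a standard Brownian motion, and for a function $b$ on $[0,1]$ write
\[
\K(b)=\Big(\int\lambda^2\big(b(\lambda)-\lambda b(1)\big)^2\,\nu(d\lambda)\Big)^{1/2}.
\]
The limit theorem in question asserts that, with the constant $\zeta\ge0$ given in \eqref{zeta},
\begin{equation}\label{weak}
\sqrt N\,\big(\hat D-D,\ \hat V\big)\stackrel{\mathcal D}{\longrightarrow}\zeta\,\big(\B(1),\ \K(\B)\big)\qquad(m,n\to\infty).
\end{equation}
If $\nu((0,1))>0$, then $\K(\B)>0$ almost surely, by Fubini's theorem and because $\PP(\B(\lambda)=\lambda\B(1))=0$ for $0<\lambda<1$. In that case let $q$ be the $(1-\alpha)$-quantile of $\B(1)/\K(\B)$. The test rejects $H_0$ when $\hat D-\Delta>q\hat V$.

\begin{theorem}\label{test}
Suppose that Assumptions \ref{a1}--\ref{a3} below hold, that $\nu((0,1))>0$, and that $\zeta>0$ if $D=\Delta$. Under either sign rule,
\[
\lim_{m,n\to\infty}\PP\big(\hat D-\Delta>q\hat V\big)=
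\begin{cases}0,&D<\Delta,\\ \alpha,&D=\Delta,\\ 1,&D>\Delta.\end{cases}
\]
\end{theorem}

\begin{proof}
By Theorem \ref{main} below, $\hat D-\Delta-q\hat V\to D-\Delta$ in probability, which settles the cases $D\ne\Delta$. If $D=\Delta$, then $D<2$, so \eqref{weak} holds and $\sqrt N(\hat D-\Delta-q\hat V)$ converges in distribution to $\zeta(\B(1)-q\K(\B))$. Since $\B(1)$ is independent of $\K(\B)$, this limit has no atom at zero and is positive with probability $\alpha$.
\end{proof}

\subsection{Derivation of the weak convergence}

Three assumptions are used.

\begin{assumption}\label{a1}
$m/N\to\theta\in(0,1)$.
\end{assumption}

\begin{assumption}\label{a2}
The two sequences are independent, centered and $L^4$-$m$-approximable in the sense of H\"ormann and Kokoszka (2010). For $X$ this means that $X_i=g(\epsilon_i,\epsilon_{i-1},\dots)$ with $g$ measurable and $(\epsilon_i)$ iid, that $\E\|X_0\|^4<\infty$, and that
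\[
\sum_{r\ge1}\big(\E\|X_r-X_r^*\|^4\big)^{1/4}<\infty,\qquad
X_r^*=g(\epsilon_r,\dots,\epsilon_1,\epsilon_0',\epsilon_{-1}',\dots),
\]
where $(\epsilon_i')$ is an independent copy of $(\epsilon_i)$.
\end{assumption}

\begin{assumption}\label{a3}
The gap $\gamma_X=\min\{\tau_{j-1}^X-\tau_j^X,\ \tau_j^X-\tau_{j+1}^X\}$, where $\tau_0^X=\infty$, is positive, and so is $\gamma_Y$.
\end{assumption}

ADR assume $L^p$-$m$-approximability for some $p>4$, and that the first $d+1$ eigenvalues are distinct and positive for some $d\ge j$. Their assumptions imply those above.

On the orthogonal complement of $v^X$, the operator $\tau_j^XI-C^X$ has a symmetric inverse $R^X$ of operator norm at most $1/\gamma_X$. Extend it by $R^Xv^X=0$, and set
\[
f^X=-v^X\otimes R^Xv^Y,\qquad f^Y=-v^Y\otimes R^Yv^X .
\]
For a kernel $f$, let $\sigma_X^2(f)=\sum_{r\in\mathbb Z}\operatorname{Cov}(\ip{X_0\otimes X_0}{f},\ip{X_r\otimes X_r}{f})$, and define
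\begin{equation}\label{zeta}
\zeta=2\Big(\frac{\sigma_X^2(f^X)}{\theta}+\frac{\sigma_Y^2(f^Y)}{1-\theta}\Big)^{1/2}.
\end{equation}
In an eigenbasis of $C^X$, the operator $R^X$ divides the $k$th coordinate by $\tau_j^X-\tau_k^X$ for $k\neq j$. Hence $f^X$, $f^Y$ and $\zeta$ coincide with the quantities $f_j^X$, $f_j^Y$ and $\zeta_j$ of ADR.

The data enter the proof through the partial sum process
\[
G^X(\lambda)=\frac1m\sum_{i=1}^{\fl{m\lambda}}X_i\otimes X_i-\lambda C^X
\]
and its counterpart $G^Y$. The linear term and the error bound are
\[
L(\lambda)=\ip{G^X(\lambda)}{f^X}+\ip{G^Y(\lambda)}{f^Y},\qquad
Q(\lambda)=\frac{\|G^X(\lambda)\|^2}{\gamma_X^2}+\frac{\|G^Y(\lambda)\|^2}{\gamma_Y^2}.
\]
The first proposition involves no probability.

\begin{proposition}\label{det}
Let Assumption \ref{a3} hold. For all samples and all $\lambda\in[0,1]$,
\begin{equation}\label{key}
\big|\lambda^2\big(\hat D(\lambda)-D\big)-2\lambda L(\lambda)\big|\le\kappa\,Q(\lambda),
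\end{equation}
where $\kappa=30$ under {\rm(P)}, and $\kappa=30+2/\rho$ under {\rm(S)} if $\rho>0$. Under {\rm(S)} with $\rho=0$, the inequality holds with $\kappa=30$ and $-|L(\lambda)|$ in place of $L(\lambda)$.
\end{proposition}

The second involves no eigenfunctions. Weak convergence in the Skorokhod space on $[0,1]$ is denoted by $\rightsquigarrow$.

\begin{proposition}\label{prob}
Under Assumption \ref{a2}, $\E\sup_\lambda\|G^X(\lambda)\|^2=O(1/m)$. Moreover, for every kernel $f$, the series $\sigma_X^2(f)$ converges absolutely and $\sqrt m\,\ip{G^X(\cdot)}{f}\rightsquigarrow\sigma_X(f)\,\B$. The same holds for $Y$.
\end{proposition}

\begin{theorem}\label{main}
Let Assumptions \ref{a1}--\ref{a3} hold, and let $\nu$ be any probability measure on $(0,1]$. Then \eqref{weak} holds under {\rm(P)} for every $D$, and under {\rm(S)} for every $D<2$. Under {\rm(S)} with $D=2$, it holds with $-|\B|$ in place of $\B$.
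\end{theorem}

\begin{proof}
Put $Z(\lambda)=\sqrt N\lambda^2(\hat D(\lambda)-D)$. Proposition \ref{prob}, Assumption \ref{a1} and the independence of the samples give
\[
\sqrt N\,\E\sup_\lambda Q(\lambda)=O(N^{-1/2}),\qquad 2\sqrt N\,L\rightsquigarrow\zeta\,\B .
\]
By \eqref{key}, therefore, $Z\rightsquigarrow\{\zeta\lambda\B(\lambda)\}_{\lambda\in[0,1]}$, with $-|\B|$ in place of $\B$ in the exceptional case. Now
\[
\sqrt N\,(\hat D-D,\ \hat V)=\Big(Z(1),\ \Big(\int\big(Z(\lambda)-\lambda^2Z(1)\big)^2\nu(d\lambda)\Big)^{1/2}\Big).
\]
The right-hand side is a Lipschitz function of $Z$ for the supremum norm, and so is Skorokhod continuous at every continuous path. The continuous mapping theorem gives the assertion.
\end{proof}

\begin{rem}[Orthogonal eigenfunctions]
The exceptional case cannot be removed. Under (S) one always has $\hat D\le2$, so \eqref{weak} is false if $D=2$ and $\zeta>0$. This does occur under the assumptions of ADR. Take $j=1$, orthonormal functions $\phi,\psi$, and independent standard normal variables $a_i,b_i,a_i',b_i'$, and let
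\[
X_i=\sqrt2\,a_i\phi+b_i\psi,\qquad Y_i=a_i'\phi+\sqrt2\,b_i'\psi .
\]
Then $v^X=\phi$, $v^Y=\psi$, $f^X=-\phi\otimes\psi$ and $\sigma_X^2(f^X)=2$. Thus the theorem of ADR must be read either with rule (P) or with $D<2$, and Theorem \ref{main} contains both readings. By Theorem \ref{test}, the validity of their test is unaffected.
\end{rem}

\section{Conclusions}\label{sec3}

The limit theorem for the self-normalized comparison of eigenfunctions has been reduced to the pathwise inequality \eqref{key} and two standard properties of partial sums. The weight $\lambda^2$ in the statistic cancels the growth of the quadratic remainder at small sample fractions. As a by-product, the uniform linearization error in \eqref{key} has mean $O(1/N)$ under four moments, with no logarithmic factor. Assumption \ref{a2} enters only through Proposition \ref{prob} and independence, so the result extends to any pair of independent sequences satisfying the conclusions of that proposition.

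\section{Technical details}\label{sec4}

\subsection{Proof of Proposition \ref{det}}

Weyl's inequality states that the $j$th largest eigenvalues of two compact nonnegative operators differ by at most the operator norm of their difference. In the following lemma, $C,\tau,v,\gamma,R$ stand for $C^X,\tau_j^X,v^X,\gamma_X,R^X$ or their counterparts for $Y$. No restriction is placed on the size of $E$.

\begin{lemma}\label{lem}
Let $C+E$ be a symmetric nonnegative definite kernel, and let $u$ be a unit eigenfunction for its $j$th largest eigenvalue $\mu$, with $\ip uv\ge0$. Then, with $e=\|E\|/\gamma$,
\[
\|u-v\|\le3e,\qquad\|u-v-REv\|\le10e^2 .
\]
\end{lemma}

\begin{proof}
Put $c=\ip uv\in[0,1]$ and $T=R(E-(\mu-\tau)I)$. By Weyl's inequality, $T$ has operator norm at most $2e$. Applying $R$ to the eigenvalue equation $(\tau I-C)u=(E-(\mu-\tau)I)u$ gives $u-cv=Tu$. Hence
\[
\|u-v\|^2=2(1-c)\le2(1-c^2)=2\|Tu\|^2\le8e^2 .
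\]
Since $Rv=0$, we have $Tv=REv$. It follows that $u-v-REv=T(u-v)-(1-c)v$, and the norm of this function is at most $6e^2+4e^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Both sides of \eqref{key} vanish at $\lambda=0$, so fix $\lambda>0$ and put $E^X=G^X(\lambda)/\lambda$. Then $C^X+E^X$ is the operator \eqref{sum} divided by $m\lambda$. Lemma \ref{lem} therefore applies to $u^X=\pm\hat v^X(\lambda)$, signed as in (P), with $e_X=\|E^X\|/\gamma_X$, and likewise for $Y$. Write
\[
x=\ip{u^X}{u^Y},\qquad
\ell=\frac{L(\lambda)}{\lambda}=-\ip{R^XE^Xv^X}{v^Y}-\ip{R^YE^Yv^Y}{v^X},\qquad
s=\frac{Q(\lambda)}{\lambda^2}=e_X^2+e_Y^2 .
\]
Insert the lemma into the identity
\[
x-\rho=\ip{u^X-v^X}{v^Y}+\ip{u^Y-v^Y}{v^X}+\ip{u^X-v^X}{u^Y-v^Y}
\]
to obtain
\begin{equation}\label{x}
|x-(\rho-\ell)|\le10e_X^2+10e_Y^2+9e_Xe_Y\le15s .
\end{equation}
Under (P) we have $\hat D(\lambda)-D=2(\rho-x)$, and multiplying \eqref{x} by $2\lambda^2$ gives \eqref{key}.

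Under (S) we have $\hat D(\lambda)-D=2(\rho-|x|)$. By \eqref{x}, this is within $30s$ of $2(\rho-|\rho-\ell|)$. If $\rho=0$, the latter equals $-2|\ell|$. If $\rho>0$, it equals $2\ell-4(\ell-\rho)^+$, and
\[
4(\ell-\rho)^+\le\ell^2/\rho\le(e_X+e_Y)^2/\rho\le2s/\rho .
\]
Multiplication by $\lambda^2$ finishes both cases.
\end{proof}

\subsection{Proof of Proposition \ref{prob}}

We use the martingale invariance principle (Billingsley, 1999, Theorem 18.3): if $(\eta_i)$ is a stationary ergodic sequence of real martingale differences with variance $\sigma^2<\infty$, then $m^{-1/2}\sum_{i\le\fl{m\,\cdot}}\eta_i\rightsquigarrow\sigma\B$. The case $\sigma=0$ is trivial.

Drop the superscript $X$. Let $\xi_i=X_i\otimes X_i-C$ and $\F_i=\sigma(\epsilon_i,\epsilon_{i-1},\dots)$, and write $\|U\|_p=(\E\|U\|^p)^{1/p}$. The variable $X_r^*$ has the law of $X_r$ and is independent of $\F_0$. By the Jensen and Cauchy--Schwarz inequalities,
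\begin{equation}\label{proj}
\big\|\E[\xi_r\mid\F_0]\big\|_2\le\|X_r\otimes X_r-X_r^*\otimes X_r^*\|_2\le2\|X_0\|_4\,\|X_r-X_r^*\|_4 ,
\end{equation}
which is summable over $r\ge1$. Consequently
\[
h_i=\sum_{r\ge1}\E[\xi_{i+r}\mid\F_i],\qquad d_i=\xi_i+h_i-h_{i-1}
\]
are square integrable. Being fixed functions of $(\epsilon_i,\epsilon_{i-1},\dots)$, they form stationary ergodic sequences. Since $\E[\xi_i+h_i\mid\F_{i-1}]=h_{i-1}$, the sums $M_k=d_1+\dots+d_k$ form a martingale. With $k=\fl{m\lambda}$, telescoping gives
\[
mG(\lambda)=M_k+h_0-h_k-(m\lambda-k)C .
\]
For every $\delta>0$,
\[
\E\max_{0\le k\le m}\|h_k\|^2\le\delta m+(m+1)\,\E\big[\|h_0\|^2\,\mathbf 1\{\|h_0\|^2>\delta m\}\big]=\delta m+o(m),
\]
and therefore
\begin{equation}\label{mart}
\E\sup_\lambda\big\|mG(\lambda)-M_{\fl{m\lambda}}\big\|^2=o(m).
\end{equation}

Doob's inequality for the submartingale $\|M_k\|$ gives $\E\max_{k\le m}\|M_k\|^2\le4\E\|M_m\|^2=4m\,\E\|d_0\|^2$. Together with \eqref{mart}, this proves the first assertion.

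Next, \eqref{mart} and the invariance principle for $\eta_i=\ip{d_i}{f}$ give $\sqrt m\,\ip{G(\cdot)}{f}\rightsquigarrow\sigma\B$, where $\sigma^2=\E\ip{d_0}{f}^2$. It remains to identify $\sigma$. For $r\ge1$, the covariance of $\ip{\xi_0}{f}$ and $\ip{\xi_r}{f}$ is at most $\|f\|^2\|\xi_0\|_2\|\E[\xi_r\mid\F_0]\|_2$ in absolute value, so $\sigma_X^2(f)$ converges absolutely by \eqref{proj}. Using \eqref{mart} at $\lambda=1$,
\[
\sigma^2=\frac1m\,\E\ip{M_m}{f}^2=\lim_{m\to\infty}\frac1m\operatorname{Var}\Big(\sum_{i=1}^m\ip{\xi_i}{f}\Big)=\sigma_X^2(f).
\]
This completes the proof. \hfill$\Box$

\end{document}
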